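\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[all,cmtip]{xy}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{rmks}[defn]{Remarks}
\newtheorem{nota}[defn]{Notation}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{fact}[defn]{Fact}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\blp}{\widehat{\mathbb P^2}}

\title{Representations of $3$-manifold groups into $\PU(2,1)$ through the Fermat quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

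\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dashyan's theorem, which provides infinitely many
non-conjugate representations of surface bundle groups into the complex
hyperbolic lattice of one of Hirzebruch's surfaces. The underlying fibration is
written down as a map to the Fermat quintic, and its generic fiber is shown to
be connected by counting sheets. Neither the singular fibers nor a section enter
the argument. We also show that infinitely many of the representations remain
non-conjugate in $\PU(2,1)$.
\end{abstract}

\section{Introduction}

A spherical CR structure on a $3$-manifold is a geometric structure modelled on
the boundary of the complex hyperbolic plane $\mathbb H^2_\C$. Its holonomy is a
representation of the fundamental group into the group $\PU(2,1)$ of holomorphic
isometries. For hyperbolic $3$-manifolds, such representations have often been
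studied one manifold at a time, as in the work of Falbel \cite{F} and
Deraux--Falbel \cite{DF} on the figure-eight knot. Following a suggestion of
Kapovich, Dashyan \cite{Da} obtained an infinite family of representations from
a single fibered complex hyperbolic surface. The purpose of this note is to
simplify the proof of that result.\bigskip

The surface is Hirzebruch's $Y_1$, a compact quotient of $\mathbb H^2_\C$. It
comes with a branched covering map $\sigma$, of degree $5^5$, onto the plane
blown up at four points (section \ref{sechirzebruch}). The conics through these
points are the fibers of a map $t:\blp\to\PP^1$ (section \ref{secpencil}), and
the Stein factorization of $t\circ\sigma$ completes the following diagram.
$$\xymatrix{
Y_1\ar[r]^\sigma\ar[d]_\psi&{\blp}\ar[d]^t\\
C\ar[r]_\kappa&{\PP^1}
}$$
Let $C^u$ be the complement of $\kappa^{-1}\{0,1,\infty\}$ in $C$. Pulling $\psi$
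back along a loop $\gamma$ in $C^u$ gives a surface bundle $M_\gamma$ over the
circle and a map $M_\gamma\to Y_1$, hence a representation
$$\rho_\gamma:\pi_1(M_\gamma)\to\pi_1(Y_1)\subset\PU(2,1).$$

In \cite{Da}, most of the work behind the main theorem goes into the construction
of $\psi$. The curve $C$ is chosen inside $Y_1$. Stabilizers in the Galois group
of $\sigma$ are computed in charts of a resolution of singularities. They serve
to show that every connected component of every fiber of $t\circ\sigma$, smooth
or singular, meets $C$ exactly once.

All of this is replaced here by two observations (section \ref{secfibration}).
First, $t$ and $1-t$ have fifth roots $a$ and $b$ on $Y_1$, and $\psi$ is simply
the map $[1:a:b]$ to the Fermat quintic. Second, three more fifth roots force
each component of a generic fiber to cover a conic at least $5^3$ times. As
$\kappa$ has degree $5^2$ and $5^2\cdot5^3=5^5$, there is no room for a second
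component.

\begin{prop}\label{introfibration}
The map $\psi=[1:a:b]$ from $Y_1$ to the Fermat quintic $C$ is holomorphic. Over
$C^u$, it is a fiber bundle whose fiber is a closed connected surface.
\end{prop}

Nothing else is needed for the main theorem, \cite[Theorem 1.4]{Da}. Write
$\bar\gamma$ for the image in $\pi_1(C)$ of an element $\gamma$ of $\pi_1(C^u)$.

\begin{thm}\label{intromain}
Let $\gamma_1,\gamma_2\in\pi_1(C^u)$, and suppose that $\bar\gamma_1$ is conjugate
to neither $\bar\gamma_2$ nor $\bar\gamma_2^{-1}$. Then the images of
$\rho_{\gamma_1}$ and $\rho_{\gamma_2}$ are not conjugate in $\pi_1(Y_1)$. In
particular, there is no isomorphism
$\Phi:\pi_1(M_{\gamma_1})\to\pi_1(M_{\gamma_2})$ for which $\rho_{\gamma_1}$ and
$\rho_{\gamma_2}\circ\Phi$ are conjugate.
\end{thm}

Conjugacy is meant in the lattice $\pi_1(Y_1)$, as in the proof given in
\cite{Da}. The statement would be false for conjugacy in $\PU(2,1)$ (remark
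\ref{rmksharp}), but passing to that group identifies only finitely many classes
at a time. Section \ref{secrep} proves the theorem and then the following
consequence.

\begin{cor}\label{introcor}
There are infinitely many $\gamma$ such that the $M_\gamma$ are closed hyperbolic
$3$-manifolds and the images of the $\rho_\gamma$ are pairwise non-conjugate in
$\PU(2,1)$.
\end{cor}

The representations, and the idea of telling them apart by projecting to
$\pi_1(C)$, are Dashyan's. It is also known that $Y_1$ maps to the Fermat
quintic. Bauer and Catanese \cite{BC} embed it in a product of four Fermat curves
and give the equations of the image, and Deraux \cite{De} studies fibrations of
this kind as forgetful maps between Deligne--Mostow quotients. These results are
not used below. The sheet count is an elementary case of Kummer theory. What is
offered here is the short route to the theorem, together with the complement on
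conjugacy in $\PU(2,1)$. The results of \cite{Da} on limit sets and kernels are
not revisited.

\section{A complex hyperbolic surface}\label{sechirzebruch}

The points $p_1=[1:0:0]$, $p_2=[0:1:0]$, $p_3=[0:0:1]$ and $p_4=[1:1:1]$ of
$\PP^2$ are joined in pairs by six lines, the zero sets of the linear forms
\begin{equation}\label{forms}
z_1,\quad z_2,\quad z_3,\quad z_1-z_2,\quad z_1-z_3,\quad z_2-z_3.
\end{equation}
Let $\blp$ be the blow-up of $\PP^2$ at the four points. Let $\Delta\subset\blp$
be the union of the four exceptional curves and the proper transforms of the six
lines.

\begin{defn}
Let $K$ be the field obtained from $\C(\PP^2)$ by adjoining a fifth root of every
quotient of two of the forms \eqref{forms}. \emph{Hirzebruch's surface}
$\sigma:Y_1\to\blp$ is the normalization of $\blp$ in $K$.
\end{defn}

The following properties of $Y_1$ are also the starting point of \cite{Da}.

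\begin{fact}[Hirzebruch \cite{H}]\label{hirzebruch}\
\begin{enumerate}
\item $Y_1$ is a smooth connected projective surface, and $\sigma$ is finite of
degree $5^5$.
\item $\sigma$ is unramified outside $\Delta$ and has ramification index $5$ along
$\Delta$. That is, where $\Delta$ is given by $\eta=0$ in local coordinates
$(\xi,\eta)$, the map $\sigma$ has the local form $(\xi,y)\mapsto(\xi,y^5)$.
\item $Y_1$ is the quotient of $\mathbb H^2_\C$ by a torsion-free uniform lattice
of $\PU(2,1)$.
\end{enumerate}
\end{fact}

The last property comes from the equality $c_1^2=3c_2$ and Yau's theorem
\cite{Y}. In the proof of the main theorem, its only role is to make
$\pi_1(Y_1)$ a lattice.

\section{The pencil of conics}\label{secpencil}

Consider the rational functions
$$t=\frac{(z_1-z_3)z_2}{z_1(z_2-z_3)}\qquad\text{and}\qquad
x=\frac{z_1-z_3}{z_2-z_3}.$$
The first is the pencil of conics through $p_1,\dots,p_4$ and the second is the
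pencil of lines through $p_4$, so both are holomorphic maps $\blp\to\PP^1$. They
satisfy
\begin{equation}\label{identities}
1-t=\frac{z_3(z_2-z_1)}{z_1(z_2-z_3)},\qquad
1-x=\frac{z_2-z_1}{z_2-z_3},\qquad
x-t=x\,\frac{z_1-z_2}{z_1}.
\end{equation}
Put $B=\PP^1\setminus\{0,1,\infty\}$.

\begin{lemma}\label{product}
The map $(t,x)$ identifies $t^{-1}(B)\subset\blp$ with $B\times\PP^1$, and
$\Delta\cap t^{-1}(B)$ with the four disjoint graphs $x=\infty$, $x=0$, $x=1$,
$x=t$.
\end{lemma}

\begin{proof}
The fibers $t=0,1,\infty$ are the three pairs of lines formed by \eqref{forms}.
Any other fiber is a smooth conic, and $x$ maps it bijectively onto $\PP^1$,
being the projection from one of its points. So $(t,x)$ is a holomorphic
bijection $t^{-1}(B)\to B\times\PP^1$, hence an isomorphism. Of $\Delta$, only
the exceptional curves meet $t^{-1}(B)$. The function $x$ equals $\infty,0,1$ at
$p_1,p_2,p_3$, and $x/t=z_1/z_2$ equals $1$ at $p_4$.
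\end{proof}

\section{A fibration of Hirzebruch's surface}\label{secfibration}

Functions on $\blp$ are regarded as functions on $Y_1$ by means of $\sigma$. By
\eqref{identities}, each of $t$, $1-t$, $x$, $1-x$, $x-t$ is, up to sign, a
product of quotients of the forms \eqref{forms}. Hence there are meromorphic
functions $a,b,u,v,w$ on $Y_1$ with
$$a^5=t,\qquad b^5=1-t,\qquad u^5=x,\qquad v^5=1-x,\qquad w^5=x-t.$$

\begin{nota}
Let $C=\{[s_0:s_1:s_2]\in\PP^2\mid s_1^5+s_2^5=s_0^5\}$ be the Fermat quintic, a
smooth curve of genus $6$. Let $\kappa=(s_1/s_0)^5:C\to\PP^1$ and
$C^u=\kappa^{-1}(B)$. The restriction $\kappa:C^u\to B$ is an unbranched covering
map of degree $5^2$.
\end{nota}

\begin{prop}\label{fibration}
The map $\psi=[1:a:b]:Y_1\to C$ is holomorphic and satisfies
$\kappa\circ\psi=t\circ\sigma$. Over $C^u$, it is a fiber bundle whose fiber is a
closed connected surface.
\end{prop}

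\begin{proof}
A meromorphic function whose fifth power is holomorphic is itself holomorphic.
This applies to $a$ and $b$ where $t\neq\infty$, and to $1/a$ and $b/a$ where
$t\neq0$. So $\psi$ is holomorphic, and $\kappa\circ\psi=a^5=t\circ\sigma$. Being
non-constant, $\psi$ is onto.

By lemma \ref{product} and fact \ref{hirzebruch}(2), over $B$ the map $\sigma$ is
locally an isomorphism or of the form $(t,y)\mapsto(t,y^5)$. Thus $t\circ\sigma$
is a submersion over $B$, and so $\psi$ is a submersion over $C^u$. As it is
proper, it is a fiber bundle there, by Ehresmann's theorem.

Fix $t_0\in B$. The smooth curve $\{t=t_0\}\subset Y_1$ covers the $x$-line with
degree $5^5$, and it is the disjoint union of $5^2$ fibers of $\psi$. To see that
these fibers are connected, it is therefore enough to show that every component
$Z$ of this curve has degree at least $5^3$ over the $x$-line. With finitely many
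points removed, $Z$ is a connected unbranched covering of
$\C\setminus\{0,1,t_0\}$, on which $u,v,w$ are branches of
$$\sqrt[5]{x},\qquad\sqrt[5]{1-x},\qquad\sqrt[5]{x-t_0}.$$
Continuation along a loop that winds once around just one of $0,1,t_0$ multiplies
the corresponding branch by $e^{2\pi i/5}$ and leaves the other two unchanged.
Hence $(u,v,w)$ takes $5^3$ distinct values on each fiber of this covering, as
required.
\end{proof}

\begin{rmks}\
\begin{enumerate}
\item The fibers of $\psi$ over $C^u$ are thus the connected components of the
fibers of $t\circ\sigma$ over $B$. So $\psi$ is the Stein factorization of
$t\circ\sigma$. This is the fibration of \cite[Proposition 5.1]{Da}, where the
base is represented by a copy of $C$ lying over an exceptional curve.
\item Each of these fibers covers the $x$-line with degree $5^3$, ramified with
index $5$ over four points. Its Euler characteristic is
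$-2\cdot5^3+4\cdot5^2=-150$, so its genus is $76$.
\end{enumerate}
\end{rmks}

\section{Representations of 3-manifold groups}\label{secrep}

\subsection{Conjugacy in the lattice}

Fix a base point $y_0\in Y_1$ over a point $c_0\in C^u$, and let
$F_0=\psi^{-1}(c_0)$. For a loop $\gamma:\R/\Z\to C^u$ based at $c_0$, set
$$M_\gamma=\{(\theta,y)\in\R/\Z\times Y_1\mid\psi(y)=\gamma(\theta)\},$$
with base point $(0,y_0)$. By proposition \ref{fibration}, the projection
$\pr_1:M_\gamma\to\R/\Z$ is a bundle with connected fiber $F_0$, whose monodromy
is that of $\psi$ along $\gamma$. The projection $\pr_2:M_\gamma\to Y_1$ induces
the representation $\rho_\gamma$. Up to isomorphism, the bundle and the
representation depend only on the class of $\gamma$ in $\pi_1(C^u)$.

\begin{thm}\label{main}
If the images of $\rho_{\gamma_1}$ and $\rho_{\gamma_2}$ are conjugate in
$\pi_1(Y_1)$, then $\bar\gamma_1$ is conjugate to $\bar\gamma_2$ or to
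$\bar\gamma_2^{-1}$ in $\pi_1(C)$. This is the case, in particular, if
$\rho_{\gamma_1}$ is conjugate to $\rho_{\gamma_2}\circ\Phi$ for some isomorphism
$\Phi$.
\end{thm}

\begin{proof}
By definition $\psi\circ\pr_2=\gamma\circ\pr_1$ on $M_\gamma$. Moreover $\pr_1$ is
onto on fundamental groups, because $F_0$ is connected. Therefore
$$\psi_*(\im\rho_\gamma)=\langle\bar\gamma\rangle.$$
If $\im\rho_{\gamma_1}$ and $\im\rho_{\gamma_2}$ are conjugate, then so are
$\langle\bar\gamma_1\rangle$ and $\langle\bar\gamma_2\rangle$. As $\pi_1(C)$ is
torsion-free, a cyclic subgroup determines its generator up to inversion. The
last assertion holds because $\rho_{\gamma_2}\circ\Phi$ and $\rho_{\gamma_2}$ have
the same image.
\end{proof}

This proves theorem \ref{intromain}. The rest of the section is needed only for
corollary \ref{introcor}.

\subsection{Monodromy}

Thurston's hyperbolization theorem states that the mapping torus of a
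pseudo-Anosov homeomorphism of a closed orientable surface of genus at least $2$
is hyperbolic (see \cite{O}). The next proposition is due to Dashyan. As in
\cite{Da}, the proof views a sphere with four marked points as a quotient of a
torus.

\begin{prop}\label{anosov}
If $\bar\gamma\neq1$, then the monodromy along $\gamma$ is pseudo-Anosov, and so
$M_\gamma$ is hyperbolic.
\end{prop}

\begin{proof}
For $\tau$ in the upper half-plane, let $\wp_\tau$ be the Weierstrass function of
$\Z+\tau\Z$, and let $e_1,e_2,e_3$ be its values at
$\frac12,\frac\tau2,\frac{1+\tau}2$. The function $\lambda=(e_3-e_2)/(e_1-e_2)$ is
the universal covering map of $B$, and its deck group is the level $2$ congruence
subgroup $\Gamma(2)$ of $\mathrm{PSL}_2(\Z)$ \cite[Chapter 7]{A}. Lift
$\kappa\circ\gamma$ to a path from $\tau_0$ to $A\tau_0$, where
$A=\left(\begin{smallmatrix}k&l\\m&n\end{smallmatrix}\right)\in\Gamma(2)$.

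If $A$ were trivial or parabolic, then $\kappa\circ\gamma$ would be freely
homotopic in $B$ into an arbitrarily small neighborhood of a puncture. The lifted
homotopy would move $\gamma$ into a disk of $C$, giving $\bar\gamma=1$. Since
$\Gamma(2)$ has no elliptic element, $|\tr A|>2$.

Let $S=(\R^2/\Z^2)/\pm1$. The formula
$$x_\tau(p,q)=\frac{\wp_\tau(p+q\tau)-e_2}{e_1-e_2}$$
defines a homeomorphism $S\to\PP^1$ which sends the four half-integer points to
$\infty,1,0,\lambda(\tau)$. Along the lifted path, these homeomorphisms trivialize
the family of marked spheres of lemma \ref{product}. The homogeneity of $\wp$
gives
$$x_{A\tau}(p,q)=x_\tau(np+lq,\,mp+kq).$$
So the monodromy of that family is induced by a matrix of $\mathrm{SL}_2(\Z)$ with
the same trace as $A$. Its eigendirections define two transverse measured
foliations of $S$, one stretched and one contracted by the same factor. Their
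only singularities are the marked points, each with one prong.

The trivialization lifts through the branched covering $\sigma$, so the monodromy
of $F_0$ is a lift of this linear map. The two foliations lift to $F_0$ and are
scaled by the same factors. As the ramification index is $5$, their singularities
now have five prongs. The monodromy is thus a pseudo-Anosov homeomorphism of the
closed surface $F_0$.
\end{proof}

\subsection{Conjugacy in $\PU(2,1)$}

The passage from the lattice to the ambient group is a standard compactness
argument.

\begin{lemma}\label{finite}
Let $\Lambda$ be a uniform lattice in a Lie group $G$, and let $H$ be a finitely
generated subgroup of $G$. The conjugates of $H$ that are contained in $\Lambda$
form finitely many $\Lambda$-conjugacy classes.
\end{lemma}

\begin{proof}
Write $G=\Lambda D$ with $D$ compact, and let $h_1,\dots,h_r$ generate $H$. Every
conjugate of $H$ contained in $\Lambda$ is $\Lambda$-conjugate to some
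$dHd^{-1}\subset\Lambda$ with $d\in D$. Each generator $dh_id^{-1}$ of that group
lies in the finite set $\Lambda\cap Dh_iD^{-1}$.
\end{proof}

\begin{proof}[Proof of corollary \ref{introcor}]
The morphism $\pi_1(C^u)\to\pi_1(C)$ is onto and $C$ has positive genus. So some
$\delta\in\pi_1(C^u)$ has a non-zero class in $H_1(C,\Z)$. The homology classes of
the $\delta^n$, for $n\ge1$, are non-zero and pairwise distinct up to sign. By
proposition \ref{anosov}, the manifolds $M_{\delta^n}$ are hyperbolic. By theorem
\ref{main}, the finitely generated groups $\im\rho_{\delta^n}$ are pairwise
non-conjugate in $\pi_1(Y_1)$. By lemma \ref{finite}, each $\PU(2,1)$-conjugacy
class contains only finitely many of them.
\end{proof}

\begin{rmk}\label{rmksharp}
One cannot replace $\pi_1(Y_1)$ by $\PU(2,1)$ in theorem \ref{main}. Let $\alpha$
be the automorphism of $\sigma$ which multiplies $\sqrt[5]{z_2/z_1}$ by
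$e^{2\pi i/5}$ and fixes $\sqrt[5]{\ell/z_1}$ for the other forms $\ell$ in
\eqref{forms}. It multiplies $a$ by $e^{2\pi i/5}$ and fixes $b$, so it induces an
automorphism $\beta$ of $C$ of order $5$, with quotient $\PP^1$. The map $\alpha$
carries $M_\gamma$ onto $M_{\beta\circ\gamma}$, and a lift of $\alpha$ to
$\mathbb H^2_\C$ conjugates the two representations, up to a change of base
point. On the other hand, $\beta$ fixes no non-zero class of $H_1(C,\mathbb Q)$,
since the quotient is a sphere. Having odd order, it cannot send such a class to
its opposite either. Hence, if $\gamma$ is not null-homologous in $C$, the loop
$\beta\circ\gamma$ is freely homotopic in $C$ to neither $\gamma$ nor its
inverse.
\end{rmk}

\end{document}
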